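\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{typearea}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ma}[1]{\mathrm{m}({#1})}
\newcommand{\Ma}[1]{\mathrm{M}({#1})}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Gaussian Periods and a Circulant Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian period, Mahler measure, circulant determinant}
\subjclass[2020]{Primary: 11R06, secondary: 11H06, 11R18, 15B05}

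\begin{abstract}
Habegger determined the asymptotic size of the norm of a Gaussian period
of fixed odd length, with a power saving in the error term. We give a short
proof of his theorem, and of its general form for sums of roots of unity of
prime order, with a smaller error term. The norm is bounded from below by
comparing the volumes of two lattices. Apart from linear algebra we use only
classical inequalities of Jensen, Mahler, and Hermite.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $f\ge 1$. For a prime $p\equiv 1\pmod f$ let
$G_p\subseteq\IF_p^\times$ be the subgroup of order $f$, and write
$\zeta=e^{2\pi\sqrt{-1}/p}$. The Gaussian period $\sum_{g\in G_p}\zeta^g$ is
an algebraic integer of degree $(p-1)/f$. The logarithm of its absolute norm,
divided by this degree, is
\begin{equation}\label{eq:mean}
  \frac1{p-1}\sum_{t=1}^{p-1}\log\Bigl|\sum_{g\in G_p}\zeta^{tg}\Bigr|.
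\end{equation}
A counting problem over finite fields led Myerson \cite{Myerson1} to
conjecture the limit of \eqref{eq:mean} as $p\to\infty$. The obstacle to
applying equidistribution is that some conjugates of the period may lie
extremely close to $0$.

For $f=1,2,4$ the periods are units. Myerson \cite{Myerson2} settled the
case $f=3$, and Duke \cite{Duke} supplied a rate of convergence for it. Lind,
Schmidt, and Verbitskiy \cite{LSV} used homoclinic points of algebraic
$\IZ^d$-actions to show, without a rate, that the mean of $\log|P|$ over
finite subgroups of a torus tends to the logarithmic Mahler measure $\ma P$
if the polynomial $P$ is atoral.

Habegger \cite{Habegger} obtained a power saving for all odd $f$. His proof
specializes to one variable. It combines Mahler's bound for root separation,
a theorem of Bombieri, Masser, and Zannier on unlikely intersections, a
counting theorem in o-minimal structures, and a quantitative form of Lawton's
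Theorem. Dimitrov and Habegger \cite{DH} later replaced o-minimality by a
variant of a separation theorem of Mignotte, and treated torsion points of
any order and all essentially atoral polynomials. They still rely on the
theorems of Bombieri--Masser--Zannier and Lawton.

We will need none of these tools. For periods of prime length we prove the
following statement.

\begin{theorem}\label{thm:prime}
Let $f$ be an odd prime. For all primes $p\equiv1\pmod f$ we have
\[
  \frac1{p-1}\sum_{t=1}^{p-1}\log\Bigl|\sum_{g\in G_p}\zeta^{tg}\Bigr|
  =\ma{1+X_1+\cdots+X_{f-1}}+O\bigl(p^{-\frac1{f-1}}\bigr),
\]
where the implied constant depends only on $f$.
\end{theorem}

This is Theorem 1 of \cite{Habegger}, with the exponent $1/(5(f-1)^2)$
improved to $1/(f-1)$; we follow the numbering of the preprint of November
2016. The more general main results of that paper are its Theorems 19 and 20
and its Corollary 21, which covers all odd $f$. We recover them as Theorems
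\ref{thm:rho} and \ref{thm:field} and Corollary \ref{cor:odd}, each with a
better exponent. All follow from Theorem \ref{thm:main}. We do not treat
periods of even length, nor the Galois orbits of composite order that are
covered by \cite{DH}.

Here is the idea of the proof. The product of all $\sum_g\zeta^{tg}$, with
$t\in\IF_p$, is the determinant of a circulant integer matrix $T$. So we must
show that the lattice $T^{-1}\IZ^p$, of covolume $1/|\det T|$, is very dense.
It contains $\IZ^p$. It also contains the rotated copy $T^{-1}T^\tp\IZ^p$, as
$T$ commutes with its transpose. Now $T$ and $T^\tp$ come from a Laurent
polynomial $P$ and its reciprocal $P^*$, and these are coprime if $f$ is odd.
So, away from the boundary of a fundamental domain, the only relations
between the two copies are the obvious ones, the multiples of $(P^*,-P)$.
The covolume of these relations is at least a large power of the Mahler
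measure of $P$. This forces the two copies to generate a dense lattice. At no
point do we estimate an individual conjugate of the period.

Several ingredients come from earlier work. Dividing by $P$ a polynomial
that is coprime to $P$ and vanishes at its zeros on the torus is how
homoclinic points are built in \cite{LSV}. Our rotation $T^{-1}T^\tp$ is a
finite analog of this construction. Lemma \ref{lem:szego} is in essence the
easy half of Szeg\H o's theorem on Toeplitz determinants; the use of an
ordering in several variables goes back to Helson and Lowdenslager \cite{HL}.
The polynomial $R$ in our upper bound is a decimation of $P$, cf.\
\cite{ALSV}. Lemma \ref{lem:polygon} is an elementary relative of the
tropical step in Lemma 12 of \cite{Habegger}, and the two estimates for
shortest vectors in Section \ref{sec:applications} are essentially those of
that paper. To our knowledge, Proposition \ref{prop:lower} and the error term
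in Theorem \ref{thm:main} are new.

\section{Notation}

Let $d\ge1$ and $\cR=\IZ[X_1^{\pm1},\ldots,X_d^{\pm1}]$, a unique
factorization domain. We write $X^u=X_1^{u_1}\cdots X_d^{u_d}$ for
$u\in\IZ^d$, and $\supp P\subseteq\IZ^d$ for the set of exponents occurring
in $P$. The \emph{reciprocal} of $P\in\cR$ is
$P^*=P(X_1^{-1},\ldots,X_d^{-1})$. On the torus
$\IT^d=\{z\in\IC^d:|z_1|=\cdots=|z_d|=1\}$ we have $|P^*|=|P|$. Two elements
of $\cR$ are \emph{coprime} if all their common divisors in $\cR$ are units.

The Euclidean norm on $\IR^d$ is $|\cdot|$ and the standard basis is
$e_1,\ldots,e_d$. The Euclidean norm $\|Q\|$ of the coefficient vector of a
Laurent polynomial $Q$ is also its $L^2$-norm for the Haar probability
measure on $\IT^d$. If $Q\ne0$ has complex coefficients, we put
$\ma Q=\int_{\IT^d}\log|Q|$ and $\Ma Q=e^{\ma Q}$. The Mahler measure
$\mathrm M$ is multiplicative. If $c$ is the coefficient of the
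lexicographically largest monomial of $Q$, then
\begin{equation}\label{eq:jensen}
  |c|\le\Ma Q\le\|Q\|.
\end{equation}
Indeed, the first bound is Jensen's Formula applied in one variable after
the other, and the second is concavity of the logarithm. If $Q$ is a
polynomial of degree at most $D$ in each variable, then Mahler \cite{Mahler}
showed that the moduli of its coefficients sum to at most $2^{dD}\Ma Q$. So
\begin{equation}\label{eq:mahler}
  |Q(1,\ldots,1)|\le2^{dD}\Ma Q.
\end{equation}

Let $\Gamma\subseteq\IZ^d$ be a subgroup of finite index $q$. We set
\[
  \delta(\Gamma)=\min\{|\gamma|:\gamma\in\Gamma\ssm\{0\}\},\qquad
  H(\Gamma)=\{z\in\IT^d:z^\gamma=1\text{ for all }\gamma\in\Gamma\}.
\]
Thus $H(\Gamma)$ is the character group of $\IZ^d/\Gamma$ and has order $q$.
By Hermite's inequality, in the form of Proposition 1.6 of \cite{LLL}, the
group $\Gamma$ has a basis $\gamma_1,\ldots,\gamma_d$ with
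\begin{equation}\label{eq:hermite}
  |\gamma_1|\cdots|\gamma_d|\le2^{d(d-1)/4}q.
\end{equation}

Finally, for vectors in a Euclidean space, $\vol(w_1,\ldots,w_r)$ is the
$r$-dimensional volume of the parallelepiped that they span. It is the
product over $j$ of the distance from $w_j$ to the span of
$w_1,\ldots,w_{j-1}$. A linear map of operator norm at most $c$ multiplies
it by at most $c^r$.

\section{A Lower Bound for the Determinant}

We give pairs of Laurent polynomials the norm
$\|(U,V)\|=(\|U\|^2+\|V\|^2)^{1/2}$.

\begin{lemma}\label{lem:szego}
Let $P\in\cR\ssm\{0\}$ and let $W$ be a finitely generated subgroup of
$\{(CP^*,-CP):C\in\cR\}$ of rank $N$. Then $W$ has a basis $w_1,\ldots,w_N$
with
\[
  \vol(w_1,\ldots,w_N)\ge\bigl(\sqrt2\,\Ma P\bigr)^N.
\]
\end{lemma}

\begin{proof}
Choose a basis $w_j=(C_jP^*,-C_jP)$ in echelon form, so that the
lexicographically largest monomials of $C_1,\ldots,C_N$ increase strictly.
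The distance from $w_j$ to the real span of its predecessors is
$\|(CP^*,-CP)\|=\sqrt2\,\|CP\|$ for some
$C\in C_j+\IR C_1+\cdots+\IR C_{j-1}$. The leading coefficient of $C$ is that
of $C_j$, a non-zero integer. Hence $\|CP\|\ge\Ma C\Ma P\ge\Ma P$ by
\eqref{eq:jensen}.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:lower}
Let $P\in\cR\ssm\{0\}$ be coprime to $P^*$ and put
$\Sigma=\supp P\cup\supp P^*$. Let $\Gamma\subseteq\IZ^d$ be a subgroup of
finite index $q$ such that $P$ has no zero in $H(\Gamma)$. Suppose that
$F\subseteq\IZ^d$ is a set of representatives for $\IZ^d/\Gamma$ and that
$S_0,S\subseteq F$ satisfy $S_0+\Sigma\subseteq S$ and $S+\Sigma\subseteq F$.
Then
\[
  \prod_{z\in H(\Gamma)}|P(z)|\ge2^{-q}\bigl(2\Ma P\bigr)^{\#S_0}.
\]
\end{proposition}

\begin{proof}
Identify the group ring $\IR[\IZ^d/\Gamma]$ with $\IR^q$ by taking the group
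elements as the standard basis. Let $[Q]\in\IR^q$ be the image of a real
Laurent polynomial $Q$. If $\supp Q\subseteq F$, then $[Q]$ has norm $\|Q\|$.

Multiplication by $[P]$ is an integer matrix $T$ whose eigenvalues are the
$P(z)$ with $z\in H(\Gamma)$. So $T$ is invertible and the product in
question is $|\det T|$. The transpose $T^\tp$ is multiplication by $[P^*]$.
It commutes with $T$, and therefore $T^{-1}T^\tp$ is orthogonal.

Let $E$ be the space of pairs of real Laurent polynomials supported in $S$,
and let $E_\IZ=E\cap\cR^2$, a lattice of covolume $1$ and rank $2\#S$. The
linear map
\[
  \Phi:E\to\IR^q,\qquad
  \Phi(U,V)=T^{-1}[UP+VP^*]=[U]+T^{-1}T^\tp[V]
\]
has operator norm at most $\sqrt2$, since $\|U\|+\|V\|\le\sqrt2\,\|(U,V)\|$.

As $\Phi$ has a rational matrix, its kernel is spanned by
$W=E_\IZ\cap\ker\Phi$. Say $(U,V)\in W$. Then $UP+VP^*$ is supported in $F$
and has image $0$, so $UP+VP^*=0$ in $\cR$. By coprimality
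$(U,V)=(CP^*,-CP)$ with $C\in\cR$. Thus Lemma \ref{lem:szego} provides a basis
$w_1,\ldots,w_N$ of $W$ of large volume. Moreover, $W$ contains the
independent pairs $(X^uP^*,-X^uP)$ with $u\in S_0$, so $N\ge\#S_0$.

Since $E_\IZ/W$ is torsion-free, we can extend $w_1,\ldots,w_N$ to a basis of
$E_\IZ$ by vectors $b_1,\ldots,b_r$, where $r=2\#S-N$. Let $b_j'$ be the
orthogonal projection of $b_j$ to $(\ker\Phi)^\perp$. Then
\[
  \vol(w_1,\ldots,w_N)\vol(b_1',\ldots,b_r')=1 .
\]
The vectors $y_j=\Phi(b_j)=\Phi(b_j')$ are linearly independent, and we find
\[
  \vol(y_1,\ldots,y_r)\le2^{r/2}\bigl(\sqrt2\,\Ma P\bigr)^{-N}
  =2^{\#S}\bigl(2\Ma P\bigr)^{-N}.
\]
Complete them to a basis $y_1,\ldots,y_q$ of $\IR^q$ by standard basis
vectors. These have length $1$, so the volume does not increase. Now
$Ty_1,\ldots,Ty_q$ are linearly independent vectors in $\IZ^q$. Therefore
\[
  1\le\vol(Ty_1,\ldots,Ty_q)\le|\det T|\;2^{\#S}\bigl(2\Ma P\bigr)^{-N}.
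\]
The proposition follows from $\#S\le q$, $N\ge\#S_0$, and $\Ma P\ge1$.
\end{proof}

\section{Main Technical Result}

A reduced basis of $\Gamma$ gives both a set $F$ with small boundary and the
matching upper bound.

\begin{theorem}\label{thm:main}
Let $P\in\cR\ssm\{0\}$ be coprime to $P^*$. If $\Gamma\subseteq\IZ^d$ is a
subgroup of finite index $q$ and $P$ has no zero in $H(\Gamma)$, then
\[
  \frac1q\sum_{z\in H(\Gamma)}\log|P(z)|
  =\ma P+O\bigl(\delta(\Gamma)^{-1}\bigr),
\]
where the implied constant depends only on $P$ and $d$.
\end{theorem}

\begin{proof}
Take a basis of $\Gamma$ as in \eqref{eq:hermite} and write
$u=\sum_i\ell_i(u)\gamma_i$ for $u\in\IZ^d$. Cramer's Rule and Hadamard's
Inequality give
\[
  |\ell_i(u)|\le\frac{|u|}q\prod_{j\ne i}|\gamma_j|
  \le2^{d(d-1)/4}\frac{|u|}{\delta(\Gamma)}.
\]
Let $\Sigma=\supp P\cup\supp P^*$, and let $\eta$ be the maximum of
$|\ell_i(u)|$ over all $i$ and all $u\in\Sigma\cup\{e_1,\ldots,e_d\}$. Then
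$\eta=O(\delta(\Gamma)^{-1})$, and it suffices to show
\begin{equation}\label{eq:twosided}
  -5d\eta\log\bigl(2\Ma P\bigr)\le
  \frac1q\sum_{z\in H(\Gamma)}\log|P(z)|-\ma P\le2d\eta\log2.
\end{equation}

For the lower bound let $F$, $S$, and $S_0$ be the sets of $u\in\IZ^d$ such
that all $\ell_i(u)$ lie in
\[
  [0,1),\qquad[\eta,1-\eta),\qquad\text{and}\qquad[2\eta,1-2\eta),
\]
respectively. They satisfy the hypothesis of Proposition \ref{prop:lower}. We
have $\ell_i(\IZ^d)=q_i^{-1}\IZ$ for some integer $q_i\ge1$, and
$q_i^{-1}\le\eta$ because some $\ell_i(e_j)$ is non-zero. As $\ell_i$ induces
a surjective homomorphism $\IZ^d/\Gamma\to q_i^{-1}\IZ/\IZ$, it takes each of
the values $0,1/q_i,\ldots,(q_i-1)/q_i$ exactly $q/q_i$ times on $F$. At most
$4\eta q_i+1\le5\eta q_i$ of these values are outside $[2\eta,1-2\eta)$.
Hence $\#S_0\ge(1-5d\eta)q$, and Proposition \ref{prop:lower} yields the
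first inequality in \eqref{eq:twosided}.

For the upper bound consider
$R=\prod_{z\in H(\Gamma)}P(z_1X_1,\ldots,z_dX_d)$, for which
$\Ma R=\Ma P^q$. It is invariant under translation by $H(\Gamma)$, so
$\supp R\subseteq\Gamma$ and $R=Q(X^{\gamma_1},\ldots,X^{\gamma_d})$ for a
Laurent polynomial $Q$. This substitution is a surjective endomorphism of
$\IT^d$. It preserves the Haar measure, so $\Ma Q=\Ma R$. Each exponent of
$Q$ has the form $(\ell_1(u),\ldots,\ell_d(u))$ with $u$ a sum of $q$
elements of $\Sigma$, and thus lies in $[-q\eta,q\eta]^d$. We multiply $Q$ by
a monomial and apply \eqref{eq:mahler} to get
\[
  \prod_{z\in H(\Gamma)}|P(z)|=|Q(1,\ldots,1)|\le2^{2dq\eta}\Ma P^q.\qedhere
\]
\end{proof}

We now specialize to sums of roots of unity of prime order. For
$a\in\IZ^n$ and a prime $p$ put
\[
  L_p(a)=\frac1{p-1}\sum_{t=1}^{p-1}
  \log\bigl|1+\zeta^{ta_1}+\cdots+\zeta^{ta_n}\bigr|,
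  \qquad\zeta=e^{2\pi\sqrt{-1}/p}.
\]
If $p>n+1$, then none of the sums $1+\zeta^{ta_1}+\cdots+\zeta^{ta_n}$
vanishes, since each is congruent to $n+1$ modulo the prime $1-\zeta$ above
$p$. So $L_p(a)$ is well-defined. To an integer $d\times n$ matrix $A$ with
columns $A_1,\ldots,A_n$ we attach $A_0=0$ and
\[
  P_A=X^{A_0}+X^{A_1}+\cdots+X^{A_n}\in\cR .
\]

\begin{corollary}\label{cor:prime}
Suppose $P_A$ is coprime to $P_A^*$. Let $p>n+1$ be a prime, let
$\chi:\IZ^d\to\IF_p$ be a homomorphism, and let $a\in\IZ^n$ satisfy
$\chi(A_j)=a_j\bmod p$ for all $j$. Then
\[
  L_p(a)=\ma{P_A}+O\bigl(\delta(\ker\chi)^{-1}\bigr),
\]
where the implied constant depends only on $A$.
\end{corollary}

\begin{proof}
The map $t\mapsto z_t=(\zeta^{t\chi(e_1)},\ldots,\zeta^{t\chi(e_d)})$ is a
surjective homomorphism $\IF_p\to H(\ker\chi)$, and
$P_A(z_t)=1+\zeta^{ta_1}+\cdots+\zeta^{ta_n}\ne0$. Theorem \ref{thm:main}
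gives the asserted estimate for the mean of $\log|P_A(z_t)|$ over all
$t\in\IF_p$. In particular, this mean is bounded. Omitting the term
$\log(n+1)$ at $t=0$ therefore changes it by $O(1/p)$. This is admissible,
since $pe_1\in\ker\chi$ shows that $\delta(\ker\chi)\le p$.
\end{proof}

\section{Polygons without Parallel Sides}

Coprimality can be read off from a Newton polygon.

\begin{lemma}\label{lem:polygon}
Suppose $P\in\cR$ has a coefficient equal to $1$. Let
$\iota:\IZ^d\to\IR^2$ be an injective homomorphism such that the convex hull
of $\iota(\supp P)$ is a two-dimensional polygon, no two sides of which are
parallel. Then $P$ is coprime to $P^*$.
\end{lemma}

\begin{proof}
For a linear form $\lambda\ne0$ on $\IR^2$ and $Q\in\cR\ssm\{0\}$, let
$Q_\lambda$ be the sum of those terms of $Q$ whose exponents maximize
$\lambda\circ\iota$. The map $Q\mapsto Q_\lambda$ is multiplicative, as $\cR$
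is a domain.

Let $Q$ divide $P$ and $P^*$. If $Q$ has a single term, then it is a unit,
because $P$ has a coefficient $1$. Otherwise the convex hull of
$\iota(\supp Q)$ is a segment or a polygon, so $Q_\lambda$ has at least two
terms for some $\lambda\ne0$. The same then holds for its non-zero multiples
$P_\lambda$ and $(P^*)_\lambda=(P_{-\lambda})^*$. So $\lambda$ attains both
its maximum and its minimum on the polygon of $P$ along a side. These two
sides are parallel, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fourpoints}
Let $A$ be an integer $d\times n$ matrix of rank $d\ge2$. Suppose that
$A_i-A_j$ and $A_k-A_l$ are linearly independent for all pairwise distinct
$i,j,k,l\in\{0,\ldots,n\}$. Then $P_A$ is coprime to $P_A^*$.
\end{lemma}

\begin{proof}
The vectors $A_0,\ldots,A_n$ are distinct, by the hypothesis if $n\ge3$ and
by the rank condition if $n=2$. So all non-zero coefficients of $P_A$ equal
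$1$. Let $\iota$ be given by a real $2\times d$ matrix with algebraically
independent entries. If $u,u'\in\IZ^d$ are linearly independent, then
$\det(\iota(u),\iota(u'))$ is a non-zero integer polynomial in these entries
and so does not vanish. Hence $\iota$ is injective and the convex hull of the
$\iota(A_j)$ is two-dimensional. Two parallel sides would have four distinct
endpoints, which the hypothesis rules out. Lemma \ref{lem:polygon} applies.
\end{proof}

\section{Applications to Gaussian Periods}\label{sec:applications}

Let $\Omega\subseteq\IZ^n$ be a non-zero subgroup. As in \cite{Habegger} we
set $\ma\Omega=\ma{P_A}$, where the rows of $A$ are a basis of $\Omega$. A
change of basis acts by an automorphism of the torus and leaves this value
unchanged. For $a\in\Omega$ and a prime $p$ let
\[
  \rho_p(a;\Omega)=\min\{|\omega|:\omega\in\Omega\ssm\{0\},\
  \langle\omega,a\rangle\equiv0\pmod p\}.
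\]
The choice of norm is immaterial below. Note that $\rho_p(a;\Omega)=O(p)$, so
$p>n+1$ once $\rho_p(a;\Omega)$ is large in terms of $\Omega$. We begin with
Theorem 19 of \cite{Habegger}, where the error term is
$O(\rho_p(a;\Omega)^{-1/(4n)+\epsilon})$.

\begin{theorem}\label{thm:rho}
Let $\Omega\subseteq\IZ^n$ be a subgroup of rank at least $2$. Let
$e_1,\ldots,e_n$ be the standard basis of $\IZ^n$ and $e_0=0$. Suppose that
$\Omega$ is not orthogonal to any vector $\lambda(e_i-e_j)+\mu(e_k-e_l)$ with
$(\lambda,\mu)\in\IZ^2\ssm\{0\}$ and pairwise distinct
$i,j,k,l\in\{0,\ldots,n\}$. Then
\[
  L_p(a)=\ma\Omega+O\bigl(\rho_p(a;\Omega)^{-1}\bigr)
\]
for all $a\in\Omega$ and all primes $p>n+1$, where the implied constant
depends only on $\Omega$.
\end{theorem}

\begin{proof}
Let the $d$ rows of $A$ be a basis of $\Omega$. Our hypothesis is that of
Lemma \ref{lem:fourpoints}. Write $a=A^\tp\nu$ with $\nu\in\IZ^d$ and put
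$\chi(u)=\langle u,\nu\rangle\bmod p$, so that $\chi(A_j)=a_j\bmod p$. Let $B$
be the adjugate of the invertible symmetric matrix $AA^\tp$. If
$u\in\ker\chi$ is non-zero, then $\omega=A^\tp Bu$ lies in $\Omega\ssm\{0\}$
and
\[
  \langle\omega,a\rangle=\det(AA^\tp)\langle u,\nu\rangle\equiv0\pmod p.
\]
Thus $\rho_p(a;\Omega)=O(\delta(\ker\chi))$, and we conclude by Corollary
\ref{cor:prime}.
\end{proof}

Next let $K$ be a number field, let $\alpha_1,\ldots,\alpha_n\in K$ be not
all zero, and put $\alpha_0=0$. We consider
\begin{equation}\label{eq:Omega}
  \Omega=\{b\in\IZ^n:b_1\alpha_1+\cdots+b_n\alpha_n=0\}^\perp\subseteq\IZ^n.
\end{equation}
Fix a basis $\beta_1,\ldots,\beta_d$ of $\IZ\alpha_1+\cdots+\IZ\alpha_n$, and
let $A$ be the matrix whose column $A_j$ is the coordinate vector of
$\alpha_j$. Then $A:\IZ^n\to\IZ^d$ is onto and its kernel is the group of
relations in \eqref{eq:Omega}. A vector $\omega\in\IZ^n$ lies in $\Omega$
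precisely if $\langle\omega,\cdot\rangle$ factors through $A$. So the rows of
$A$ are a basis of $\Omega$, and $\ma\Omega=\ma{P_A}$.

The next result contains Theorem 20 of \cite{Habegger}. The error term there
is $O(p^{-1/(4n[K:\IQ]e(v))+\epsilon})$, with $e(v)$ the ramification index
of $v$.

\begin{theorem}\label{thm:field}
In the notation above, suppose that $P_A$ is coprime to $P_A^*$. This holds
if $\Omega$ has rank at least $2$, the numbers $\alpha_0,\ldots,\alpha_n$ are
distinct, and $(\alpha_i-\alpha_j)/(\alpha_k-\alpha_l)\notin\IQ$ for all
pairwise distinct $i,j,k,l\in\{0,\ldots,n\}$. Let $p>n+1$ be a prime, let $v$
be a place of $K$ above $p$, and let $a\in\IZ^n$ satisfy
$|a_j-\alpha_j|_v<1$ for all $j$. Then
\[
  L_p(a)=\ma\Omega+O\bigl(p^{-\frac1{[K:\IQ]}}\bigr),
\]
where the implied constant depends only on $K$ and
$\alpha_1,\ldots,\alpha_n$.
\end{theorem}

\begin{proof}
The criterion for coprimality is Lemma \ref{lem:fourpoints}. Each $\alpha_j$
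is $v$-integral with residue $a_j\bmod p$ in $\IF_p$. So reducing
$\sum_iu_i\beta_i$ at $v$ defines a homomorphism $\chi:\IZ^d\to\IF_p$ with
$\chi(A_j)=a_j\bmod p$. Fix an integer $D\ge1$ such that all $D\beta_i$ are
algebraic integers. If $u\in\ker\chi$ is non-zero, then
$\beta=D\sum_iu_i\beta_i$ is a non-zero algebraic integer with $|\beta|_v<1$.
Its norm is a non-zero multiple of $p$, whence
\[
  p\le|\mathrm N_{K/\IQ}(\beta)|=O\bigl(|u|^{[K:\IQ]}\bigr).
\]
So $\delta(\ker\chi)^{-1}=O(p^{-1/[K:\IQ]})$, and Corollary \ref{cor:prime}
finishes the proof.
\end{proof}

For periods of odd length we obtain Corollary 21 of \cite{Habegger}, with
$1/\varphi(f)$ in place of the exponent $1/(4(f-1)\varphi(f))-\epsilon$. Here
$\varphi$ is Euler's function.

\begin{corollary}\label{cor:odd}
Let $f\ge3$ be odd, let $\xi\in\IC$ be a root of unity of order $f$, and
define $\Omega$ by \eqref{eq:Omega} with $n=f-1$ and $\alpha_j=\xi^j-1$. For
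all primes $p\equiv1\pmod f$ we have
\[
  \frac1{p-1}\sum_{t=1}^{p-1}\log\Bigl|\sum_{g\in G_p}\zeta^{tg}\Bigr|
  =\ma\Omega+O\bigl(p^{-\frac1{\varphi(f)}}\bigr),
\]
where the implied constant depends only on $f$.
\end{corollary}

\begin{proof}
Take $K=\IQ(\xi)$. The injective map $\iota(u)=\sum_iu_i\beta_i\in\IC=\IR^2$
sends $A_0,\ldots,A_{f-1}$ to the points $\xi^j-1$, the vertices of a regular
$f$-gon. It has no parallel sides because $f$ is odd. So $P_A$ is coprime to
$P_A^*$ by Lemma \ref{lem:polygon}.

A prime $p\equiv1\pmod f$ exceeds $f=n+1$ and splits completely in $K$. At a
place $v$ above $p$ the root of unity $\xi$ reduces to a generator $\theta$ of
$G_p$. Choose integers $a_j$ with $a_j\bmod p=\theta^j-1$. Then
$|a_j-\alpha_j|_v<1$ and
\[
  \sum_{g\in G_p}\zeta^{tg}
  =\zeta^t\bigl(1+\zeta^{ta_1}+\cdots+\zeta^{ta_{f-1}}\bigr).
\]
The mean in question is thus $L_p(a)$, and Theorem \ref{thm:field} applies.
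\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
If $f$ is prime, then the only rational relations among
$1,\xi,\ldots,\xi^{f-1}$ are those with all coefficients equal. Hence
$\xi-1,\ldots,\xi^{f-1}-1$ are linearly independent and $\Omega=\IZ^{f-1}$ in
Corollary \ref{cor:odd}. The standard basis gives
$\ma\Omega=\ma{1+X_1+\cdots+X_{f-1}}$, and $\varphi(f)=f-1$.
\end{proof}

\end{document}
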